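# Minimal Geometric Deformation in a Kerr–Newman background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend gravitational decoupling by minimal geometric deformation from the Reissner–Nordström to the Kerr–Newman background. We then determine when the result is an asymptotically flat black hole whose total source obeys the energy conditions outside the horizon. With no equation of state imposed, a nontrivial deformation obeying the dominant energy condition exists if and only if the seed is charged and non-extremal. We find the optimal bound on this deformation for every mass, spin and charge, together with an exact rotating solution that attains it. The solution has the mass, angular momentum, horizon area and shadow of its seed, but a higher temperature. Without rotation, we obtain in closed form the pointwise largest deformations allowed by the null and dominant conditions, and we classify the solutions of the general linear equation of state.

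## 1 Introduction

The known black holes of Einstein–Maxwell theory form a small family. The Schwarzschild solution is fixed by its mass, the Reissner–Nordström (RN) solution adds a charge, the Kerr solution adds a spin, and the Kerr–Newman (KN) solution carries all three. Additional matter can enlarge this family. It is natural to ask how far it can do so while respecting the energy conditions [1].

Gravitational decoupling [2] is a convenient setting for this question. In its simplest form, the minimal geometric deformation (MGD), one changes only the radial component of a seed metric and attributes the change to an extra conserved source $\theta_{\mu\nu}$. Ovalle et al. [3] deformed the Schwarzschild solution under the constraint

$$\theta^0_0=a\,\theta^1_1+b\,\theta^2_2 \tag{1}$$

and found that the dominant energy condition fails. Rincón, Gabbanelli, Contreras and Tello-Ortiz [4] integrated (1) in the RN background. They proposed restrictions on $(a,b)$ to avoid new singularities and presented one model obeying the energy conditions. That model is not asymptotically flat (see Sec. 3.1). Deformations under linear constraints had also been studied by Molina [5].

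Later decoupled black holes obeying the strong or dominant condition [6] abandon the minimal deformation. They use the extended scheme [7] with $g_{tt}g_{rr}=-1$, and their rotating versions [8] modify the mass function of the Kerr metric.

Rotating metrics in which only $g_{rr}$ is modified are known from other contexts. The ones used here belong to Carter's separable class [9] and correspond to one of Johannsen's deviation functions [10]. Lima Junior et al. [11] observed that such a modification preserves the shadow. The radial deformations examined in [12–14] violate the null energy condition, and sources of other rotating metrics with two radial functions are discussed in [15,16]. We know of no earlier rotating minimal deformation shown to obey the dominant condition, and of no optimal bound on such deformations.

This article supplies both, for all KN seeds and without an equation of state (Theorem 1). For RN seeds it also gives optimal bounds at every radius (Theorem 2), and it replaces the examples of [4] by necessary and sufficient conditions on $(a,b)$ (Proposition 1 and Theorem 3).

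Section 2 derives the field equations and decouples them. Section 3 presents the exact solutions, Section 4 treats the energy conditions, and Section 5 concludes. We use the signature $(-,+,+,+)$ and write Einstein's equations as $G_{\mu\nu}=T_{\mu\nu}$. The constraint (1) does not depend on these conventions.

## 2 Field equations and Minimal Geometric Deformation

### 2.1 Einstein field equations

Let $M>0$, $Q$ and $j\ge0$ be the mass, charge and spin parameter of the seed. Assume $\epsilon^2\equiv M^2-j^2-Q^2\ge0$, so that the event horizon lies at $r_+=M+\epsilon$. Put

$$\Delta=r^2-2Mr+j^2+Q^2,\quad y=j\cos\vartheta,\quad Y=j^2-y^2,\quad \Sigma=r^2+y^2,\quad \chi=\frac{y^2}{\Sigma}.$$

We consider the line element

$$ds^2=-\frac{\Delta}{\Sigma}(dt-j\sin^2\!\vartheta\,d\phi)^2+\frac{\Sigma\,dr^2}{\Delta\,\mathcal G}+\Sigma\,d\vartheta^2+\frac{\sin^2\!\vartheta}{\Sigma}\big(j\,dt-(r^2+j^2)d\phi\big)^2, \tag{2}$$

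where $\mathcal G=1+H(r)$. The KN metric is $H=0$. The four squares define an orthonormal frame $e_0,\dots,e_3$, and we abbreviate $w=-rH'$.

To compute the curvature, take $j>0$ and set $dx=dr/\sqrt{\mathcal G}$, $\tau=t-j\phi$, $\psi=\phi/j$. Regard $\Delta$ and $U=r^2$ as functions of $x$, and $Y$ and $V=y^2$ as functions of $y$. With $\sigma^0=d\tau+Vd\psi$ and $\sigma^3=d\tau-Ud\psi$, the metric is $\mathsf g+\mathsf h$, where

$$\mathsf g=\frac{-\Delta(\sigma^0)^2+Y(\sigma^3)^2}{\Sigma},\qquad \mathsf h=\Sigma\Big(\frac{dx^2}{\Delta}+\frac{dy^2}{Y}\Big).$$

For a block metric depending only on the two coordinates of $\mathsf h$, the standard reduction [17] gives $R_{Ai}=0$ and

$$R^A{}_B=-\frac{1}{2W}\nabla^i(WJ_i)^A{}_B,\qquad R_{ik}=K\mathsf h_{ik}-\nabla_i\nabla_k\ln W-\tfrac14\operatorname{tr}(J_iJ_k). \tag{3}$$

Here $J_i=\mathsf g^{-1}\partial_i\mathsf g$, $W^2=|\det\mathsf g|=\Delta Y$, and $K$ is the Gaussian curvature of $\mathsf h$.

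Let $u=U_x/\Sigma$ and $v=V_y/\Sigma$. Then $\partial_x\sigma^3=u(\sigma^3-\sigma^0)$ and $\partial_y\sigma^0=v(\sigma^0-\sigma^3)$. In the basis $(\sigma^0,\sigma^3)$,

$$J_x=\begin{pmatrix}\Delta_x/\Delta-u&Yu/\Delta\\-u&u\end{pmatrix},\qquad J_y=\begin{pmatrix}v&-v\\ \Delta v/Y&Y_y/Y-v\end{pmatrix}.$$

The Killing block of the Ricci tensor is $-1/(2\Sigma)$ times the sum of the following two matrices, which include the derivatives of the basis:

$$\partial_x(\Delta J_x)=\begin{pmatrix}\Delta_{xx}-(\Delta u)_x-Yu^2&YU_{xx}/\Sigma\\-\Delta U_{xx}/\Sigma&(\Delta u)_x+Yu^2\end{pmatrix},$$

$$\partial_y(YJ_y)=\begin{pmatrix}(Yv)_y+\Delta v^2&-YV_{yy}/\Sigma\\ \Delta V_{yy}/\Sigma&Y_{yy}-(Yv)_y-\Delta v^2\end{pmatrix}.$$

For the other block we need

$$\begin{aligned}
-2\Sigma K&=\Delta u_x+Yv_y+\tfrac12(\Delta_xu+Y_yv),\\
4\Delta\nabla_x\nabla_x\ln W&=2\Delta_{xx}-\Delta_x^2/\Delta-\Delta_xu+Y_yv,\\
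\Delta\operatorname{tr}J_x^2&=\Delta_x^2/\Delta-2\Delta_xu+2(\Delta-Y)u^2,\\
-4\nabla_x\nabla_y\ln W&=v\Delta_x/\Delta+uY_y/Y=\operatorname{tr}(J_xJ_y).
\end{aligned}$$

The $yy$ terms follow by exchanging $(x,\Delta,U)$ with $(y,Y,V)$. Define $S=u^2+v^2$ and

$$\Theta=Y_yv-\Delta_xu+(\Delta-Y)S-(\Delta U_{xx}-YV_{yy})/\Sigma .$$

The nonvanishing frame components of the Ricci tensor are then given by

$$\begin{aligned}
-2\Sigma R^0_0&=\Delta_{xx}+\Theta, & 2\Sigma(R^1_1-R^0_0)&=\Delta(S-2U_{xx}/\Sigma),\\
-2\Sigma R^3_3&=Y_{yy}-\Theta, & 2\Sigma(R^2_2-R^3_3)&=Y(S-2V_{yy}/\Sigma),\\
2\Sigma^2R_{03}&=\sqrt{\Delta Y}\,(U_{xx}-V_{yy}).
\end{aligned} \tag{4}$$

In our case $U_{xx}=2\mathcal G-w$, $\Delta_{xx}=2\mathcal G-(1-M/r)w$, $V_{yy}=-Y_{yy}=2$ and $\Sigma S=4+4(1-\chi)H$. Consequently,

$$\Sigma\Theta=2Q^2-2\Sigma+\Delta w-2H\big[2r(r-M)+\Delta-2(\Delta-Y)(1-\chi)\big].$$

Writing $\rho=T_{00}$ and $p_i=T_{ii}$, Einstein's equations become

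$$\Sigma^2\rho=\mathcal E+A,\quad \Sigma^2p_1=-\mathcal E,\quad \Sigma^2p_2=\mathcal E-C,\quad \Sigma^2p_3=\mathcal E-C-B,\quad \Sigma^2T_{03}=q, \tag{5}$$

with

$$\begin{aligned}
\mathcal E&=Q^2-\big[r^2-Q^2-\chi(2Mr-Q^2)\big]H, & A&=\Delta(w-2\chi H),\\
C&=\Sigma\Big[\frac{r-M}{2r}\,w-H\Big], & B&=2Y(1-\chi)H,\\
q&=\tfrac12\sqrt{\Delta Y}\,(2H-w).
\end{aligned} \tag{6}$$

These formulas extend by continuity to the axis and to $j=0$. The Ricci scalar is $R=(A+B+2C)/\Sigma^2$.

### 2.2 Gravitational decoupling by MGD

The source (5) is affine in $H$, so it splits exactly as $T_{\mu\nu}=T^{\rm seed}_{\mu\nu}+\theta_{\mu\nu}$. The seed part is $Q^2\Sigma^{-2}\operatorname{diag}(1,-1,1,1)$, and $\theta_{\mu\nu}$ is linear in $H$. For $j=0$, the decoupler function of [4] is $\alpha f=\Delta H/r^2$, and we absorb the coupling $\alpha$ into $H$.

The two parts are separately conserved. Indeed, the mixed coordinate components of $T^{\rm seed}$ do not depend on $H$. In the expression

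$$\nabla_\mu T^\mu{}_\nu=\frac{\partial_\mu(\sqrt{-g}\,T^\mu{}_\nu)}{\sqrt{-g}}-\tfrac12T^{\alpha\beta}\partial_\nu g_{\alpha\beta},$$

the deformation therefore adds only the two terms $\mp T^r{}_r\,\mathcal G'/(2\mathcal G)$ for $\nu=r$, and they cancel. For $j=0$ the seed part is the stress tensor of a Coulomb field on the deformed metric. For $j\ne0$ we use it only as a conserved stress tensor.

We call $H$ **admissible** if $H\in C^1[r_+,\infty)$, $\mathcal G>0$, and $H\to0$ at infinity. In the ingoing coordinates

$$d\tilde t=dt+(r^2+j^2)\,dx/\Delta,\qquad d\tilde\phi=d\phi+j\,dx/\Delta,$$

the metric (2) takes the ingoing KN form with $dr$ replaced by $dx$. Hence $r=r_+$ is a regular Killing horizon with the area and angular velocity of the seed. Its surface gravity is $\Delta_x/[2(r_+^2+j^2)]$, so its temperature is

$$T_H=T_{KN}\sqrt{1+H(r_+)}. \tag{7}$$

The radial geodesic potential is merely multiplied by $\mathcal G$, so the shadow is that of the seed, as in [11].

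## 3 New exact solutions

### 3.1 General constraint

In this subsection $j=0$ and $0<|Q|<M$. We use the abbreviations

$$k=r^2-Q^2,\qquad I=Mr^2-2Q^2r+MQ^2=(r-M)(Mr-Q^2)+\epsilon^2r .$$

Both are positive for $r\ge r_+$. By (6), the constraint (1) reads

$$Dw=NH,\qquad D=b\,r(r-M)-2\Delta,\qquad N=2\big[(a-1)k+bQ^2\big]. \tag{8}$$

This is the equation integrated in [4]. Put $n=N/D$, so that $w=nH$. For $b\neq2$, a solution that does not vanish near infinity behaves as

$$H\sim c\,r^{-n_\infty},\qquad n_\infty=\frac{2(a-1)}{b-2}.$$

The function $2\Delta/[r(r-M)]$ has derivative $2I/[r(r-M)]^2$, so it increases from $0$ to $2$ on $[r_+,\infty)$. Hence $D<0$ there if $b<0$, and $D>0$ if $b\ge2$.

If $0<b<2$, then $D$ changes from positive to negative at a single simple zero $r_c>r_+$. On the two sides of $r_c$, the solution is $c_\pm|r-r_c|^\gamma$ times a common positive analytic function, where

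$$\gamma=-\frac{N(r_c)}{r_cD'(r_c)}=\frac{2\big[(a-1)(r_c^2-Q^2)+bQ^2\big]}{(2-b)r_c^2-2Q^2}. \tag{9}$$

The last denominator equals $-r_cD'(r_c)$ and is positive.

**Proposition 1.** *Equation (8) has a nonzero admissible solution exactly in the following cases:*

- *$b<0$ and $a<1$;*
- *$b\ge2$ and $a>1$;*
- *$0<b<2$, and either $\gamma>1$, or $a<1$ with $\gamma\in\{0,1\}$.*

*Proof.* For $b<0$ or $b>2$ the equation is regular, and decay means $n_\infty>0$. For $b=2$ we have $n=(a-1)r/M+O(1)$, and $n=O(1/r)$ if $a=1$. The solution then decays, exponentially, exactly when $a>1$. For $b=0$ we have $H=c(\Delta/r)^{a-1}$, which cannot both decay and be finite at $r_+$.

For $0<b<2$, a nonzero $C^1$ solution requires $\gamma>1$, or $\gamma=1$ with $c_+=-c_-$, or $\gamma=0$ with $c_+=c_-$. If $\gamma>1$, we may take $H=0$ for $r\ge r_c$. In the other two cases decay requires $a<1$. In every case a small amplitude ensures $\mathcal G>0$. ∎

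The first and third models of [4], $(a,b)=(0,1)$ and $(2,0)$, are therefore not admissible. The first has $\gamma=-2$. The third has $\mathcal G=1+\alpha\Delta/(Lr)$, and its energy conditions were obtained for $\alpha<0$. For that sign $\mathcal G$ vanishes at a finite radius.

### 3.2 Particular constraint #1

We now allow rotation and take $\epsilon>0$. The constraint $\theta^1_1+\theta^2_2=0$ is not of the form (1). By (5) it is the equation $C=0$, which does not involve the angle. Its solution is

$$\mathcal G=1+\frac{\ell^2}{(r-M)^2}. \tag{10}$$

This deformation is admissible and analytic for every $\ell^2\ge0$. Its Ricci scalar is

$$R=\frac{2\ell^2}{\Sigma^2(r-M)^2}\Big[\frac{r\Delta}{r-M}-\chi\Delta+(1-\chi)Y\Big].$$

For $\ell\neq0$ it diverges at $r=M$. This singularity lies behind the event horizon, in the region where $r$ is a time coordinate, and is met before the inner horizon of the seed.

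### 3.3 Particular constraint #2

Return to $j=0$ and take $a=b+1$, so that (1) becomes $A=bC$. For $(a,b)=(5,4)$,

$$H=\frac{c}{(r^2-Q^2)^2}. \tag{11}$$

For $(a,b)=(2,1)$, let $r_{\rm ph}>r'_{\rm ph}$ be the roots of $r^2-3Mr+2Q^2$. Then $r_c=r_{\rm ph}$ is the photon sphere, $\gamma=2r_{\rm ph}/(r_{\rm ph}-r'_{\rm ph})>2$, and

$$H=c\,(r_{\rm ph}-r)^\gamma(r-r'_{\rm ph})^{2-\gamma}\quad(r<r_{\rm ph}),\qquad H=0\quad(r\ge r_{\rm ph}). \tag{12}$$

This black hole is exactly RN outside its photon sphere.

## 4 Energy conditions

As in [4], the conditions are imposed on the total source, and we require them for $r>r_+$. For a diagonal tensor they read [1]:

- null (NEC): $\rho+p_i\ge0$;
- weak (WEC): the NEC and $\rho\ge0$;
- strong (SEC): the NEC and $\rho+\sum_ip_i\ge0$;
- dominant (DEC): $\rho\ge|p_i|$.

For a general tensor they are the usual inequalities on contractions with causal vectors. Each condition is closed and convex, and each implies the NEC.

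### 4.1 The Kerr–Newman background

Let $P=2\Delta-r(r-M)$. On the equator, (5) gives

$$r^4(\rho+p_1)=\Delta w,\qquad r^4(\rho+p_2)=2Q^2-(r^2-2Q^2)H+\tfrac12Pw. \tag{13}$$

**Lemma 1.** *If an admissible $H$ obeys the NEC, then it is nonnegative, nonincreasing and $O(r^{-2}\ln r)$. If moreover $Q=0$, then $H\equiv0$.*

*Proof.* Both expressions in (13) are nonnegative. The first gives $H'\le0$, and hence $H\ge0$. For large $r$ we have $0<P\le r^2-2Q^2$, so the second gives $(r^2H)'\le4Q^2r/P$. This proves the decay. If $Q=0$, the second expression at $r_+$ gives $r_+^2H(r_+)\le-\tfrac12r_+\epsilon\,w(r_+)\le0$. ∎

In particular, the mass and angular momentum remain $M$ and $Mj$. The case $Q=0$ shows that the failure of the DEC found in [3] does not depend on the equation of state. Define

$$\Gamma(r)=r^2+j^2-Q^2+\frac{j^2M^2}{4r(r-M)}.$$

**Theorem 1.** *Consider the admissible deformations of a Kerr–Newman black hole.*

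*(a) A nonzero deformation obeying the NEC exists if and only if $Q\ne0$. The same holds for the WEC and for the SEC.*

*(b) A nonzero deformation obeying the DEC exists if and only if $Q\neq0$ and $\epsilon>0$.*

*(c) For $\epsilon>0$, the DEC implies*

$$0\le H(r)\le H(r_+)\le\frac{Q^2}{\Gamma(r_+)}. \tag{14}$$

*The bound is attained. The solution (10) obeys the DEC exactly when*

$$0\le\ell^2\le\ell_*^2\equiv\frac{\epsilon^2Q^2}{\Gamma(r_+)},$$

*and it then obeys the SEC as well.*

*Proof.* **Part (a).** Necessity is Lemma 1. For $Q\ne0$, take $H=c/r^2$ with $0<c\le Q^2/2$. (The opposite sign of $c$ gives the black bounce of [14].) Then

$$q=0,\qquad A\ge0,\qquad C\le0,\qquad 0\le B\le2c,\qquad \mathcal E\ge Q^2-c .$$

Thus $2\mathcal E-B\ge0$, and (5) satisfies the NEC, WEC and SEC.

**Necessity in (b) and (c).** Let $H\not\equiv0$ obey the DEC. By Lemma 1, $H(r_+)>0$. The DEC gives $\Sigma^2(\rho-p_2)=A+C\ge0$, and $A$ vanishes at the horizon. Hence $C\ge0$ there, that is,

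$$\epsilon\,w(r_+)\ge2r_+H(r_+). \tag{15}$$

This is impossible if $\epsilon=0$.

Let $\epsilon>0$. Contracting the source with the null vector $e_0+\sqrt{1-\nu^2}\,e_1+\nu e_3$ gives

$$A+2q\nu+(2\mathcal E-C-B)\nu^2\ge0 .$$

On the equator, set $\nu=z\sqrt\Delta$ with $z$ fixed, divide by $\Delta$, and let $r\to r_+$. At the horizon we obtain

$$w+j(2H-w)z+(2\mathcal E-C-B)z^2\ge0\qquad\text{for all real }z .$$

Since $w>0$ and $C\ge0$, the discriminant gives $2\mathcal E-B\ge j^2(w-2H)^2/(4w)$. The right side increases with $w$ for $w\ge2H$, so (15) yields

$$2Q^2-2(r_+^2-Q^2)H-2j^2H\ \ge\ \frac{j^2M^2}{2r_+\epsilon}\,H .$$

This is (14).

**Sufficiency in (b) and (c).** By closedness, it suffices to treat (10) with $0<\ell^2<\ell_*^2$. Here $C=0$, $w=2rH/(r-M)>2H$, and $A>0$ for $r>r_+$. Put $\Pi=2\mathcal E-B$. We first show that $A\Pi>q^2$.

From (6) we have $\Pi\ge2Q^2-2(r^2+j^2-Q^2)H$. Next, $w-2\chi H\ge(1-\chi)w$. Also, since $r\ge j$,

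$$\frac{Y}{1-\chi}=\frac{(j^2-y^2)(r^2+y^2)}{r^2}\le j^2 .$$

Therefore

$$\frac{q^2}{A}=\frac{Y(w-2H)^2}{4(w-2\chi H)}\le\frac{j^2(w-2H)^2}{4w}=\frac{j^2M^2H}{2r(r-M)},$$

and so

$$\Pi-\frac{q^2}{A}\ge2\Big[Q^2-\frac{\ell^2\,\Gamma(r)}{(r-M)^2}\Big].$$

The function $\Gamma/(r-M)^2$ decreases. Indeed, $(r^2+j^2-Q^2)/(r-M)^2$ has derivative $-2(Mr+j^2-Q^2)/(r-M)^3<0$, and the remaining term is plainly nonincreasing. The bracket is positive at $r_+$, hence everywhere. This proves $A\Pi>q^2$, and in particular $\Pi>0$ and $\mathcal E>0$.

Now $\Sigma^2(\rho+p_3)=A+\Pi>2|q|$, so a boost in the $(e_0,e_3)$ plane diagonalizes the source. It replaces $\rho$ and $p_3$ by $\bar\rho=\rho-\delta/\Sigma^2$ and $\bar p_3=p_3-\delta/\Sigma^2$, where $\delta$ is the smaller root of $\delta^2-(A+\Pi)\delta+q^2$. This polynomial is negative at $\delta=A$, so the smaller root is less than $A$. Hence

$$\begin{aligned}
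\Sigma^2(\bar\rho+p_1)&=\Sigma^2(\bar\rho-p_2)=A-\delta>0,\\
\Sigma^2(\bar\rho-p_1)&=\Sigma^2(\bar\rho+p_2)=2\mathcal E+A-\delta>0,\\
\Sigma^2(\bar\rho-\bar p_3)&=A+B>0,\\
\Sigma^2(\bar\rho+\bar p_3)&=\sqrt{(A+\Pi)^2-4q^2}>0 .
\end{aligned}$$

This is the DEC. Since $p_1+p_2=0$, the last line also gives the SEC. ∎

By (7), the temperatures compatible with the DEC fill exactly the interval

$$1\le\frac{T_H}{T_{KN}}\le\sqrt{1+\frac{Q^2}{\Gamma(r_+)}}. \tag{16}$$

For $j=0$ the upper limit is $(1-Q^2/r_+^2)^{-1/2}$, which is unbounded near extremality. Visser [18] gave a related upper bound on the temperature of static black holes.

Theorem 1 concerns the total source and the exterior region. Neither restriction can be removed.

*The $\theta$-sector alone violates the NEC unless $H\equiv0$.* Suppose it obeys the NEC. Dropping the term $2Q^2$ from (13), we get $w\ge0$, $H\ge0$ and $Pw\ge2(r^2-2Q^2)H$. The strictly convex function $P$ is nonpositive at $r_+$ and at $2M$. Hence $H=0$ on the part of $[r_+,2M]$ where $r>\sqrt2|Q|$, and by monotonicity also beyond it. On compact subintervals of $(r_+,2M)$ the same inequality gives $-H'\le{\rm const}\cdot H$. Grönwall's lemma then extends $H=0$ inward to the horizon.

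*If $H(r_+)>0$ and $\epsilon>0$, the DEC cannot hold throughout $M<r<r_+$.* In that region the radial direction is timelike, and the energy density is $\mathcal E/\Sigma^2$. The DEC requires $\mathcal E\ge|\mathcal E-C|$, hence $C\ge0$. This means $[(r-M)^2H]'\le0$, so $H\ge\epsilon^2H(r_+)/(r-M)^2$. The equatorial value of $\mathcal E$ then tends to $-\infty$ as $r\to M$, a contradiction.

### 4.2 The Reissner–Nordström background

From now on $j=0$ and $0<|Q|<M$. The source is diagonal, with $p_r=p_1$ and $p_t=p_2=p_3$. Put

$$\omega=P/r,\qquad F=2\Delta+r(r-M),\qquad m=k-r^2\Delta/F .$$

Since $F\ge r(r-M)$, $k\ge r(r-M)$ and $(r-M)^2>\Delta$, we have $m>0$ for $r\geq r_+$. Equations (5) and (6) give

$$\begin{aligned}
(\omega^2\mathcal G)'&=2\omega\big[1-r^2(\rho+p_t)\big],\\
r^4(\rho-p_t)&=\tfrac12Fw-r^2H,\\
r^4(\rho-p_r)&=2Q^2-\frac{r^3}{\Delta}\Big(\frac{\Delta^2H}{r^2}\Big)'.
\end{aligned} \tag{17}$$

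The equations $\rho+p_t=0$, $\rho=p_t$ and $\rho=p_r$ are solved, respectively, by

$$\begin{aligned}
\mathcal G_N&=\frac{r^2}{P^2}\Big[r^2-r_{\rm ph}^2-6M(r-r_{\rm ph})+4Q^2\ln\frac r{r_{\rm ph}}\Big],\\
H_1&=\frac{Q^2}{k(r_+)}\exp\Big(-\int_{r_+}^r\frac{2s\,ds}{F(s)}\Big),\\
H_2&=\frac{r^2}{\Delta^2}\Big[c_1+2Q^2\ln r+\frac{4MQ^2}{r}-\frac{Q^4}{r^2}\Big].
\end{aligned}$$

The integral in $H_1$ is elementary, because $F$ is quadratic.

**Theorem 2.** *(a) The NEC implies $1\le\mathcal G\le\mathcal G_N$. The deformation $\mathcal G_N$ is admissible and obeys the NEC.*

*(b) The equation $mH_1=Q^2$ has exactly one root $r_1>r_+$. Let $H_D=H_1$ for $r\le r_1$ and $H_D=H_2$ for $r\ge r_1$, with $c_1$ fixed by continuity. Then the DEC implies $0\le H\le H_D$. The deformation $H_D$ is admissible and obeys both the DEC and the SEC.*

*Proof.* **Part (a).** On $[r_+,\infty)$, the function $\omega$ has the sign of $r-r_{\rm ph}$. Integrating the first line of (17) from $r_{\rm ph}$ in either direction gives

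$$\omega^2\mathcal G\le\int_{r_{\rm ph}}^r2\omega\,ds=\omega^2\mathcal G_N .$$

The function $\mathcal G_N$ is positive. It is smooth at $r_{\rm ph}$, because $\omega'(r_{\rm ph})>0$, and it tends to $1$ at infinity. It remains to show that it decreases.

For $r>\sqrt2|Q|$, the function $\omega$ is increasing and convex. There

$$\mathcal G_N(r)=\int_0^1\frac{2z\,dz}{\omega'(s_z)},\qquad \omega(s_z)=z\,\omega(r),\quad s_z>\sqrt2|Q| .$$

Each $s_z$ increases with $r$, so $\mathcal G_N$ decreases. For $r_+\le r\le\sqrt2|Q|$ we have $\omega<0$ and $\omega'\le0$. Then $\tfrac12\omega\mathcal G_N'=1-\omega'\mathcal G_N>0$, so again $\mathcal G_N'<0$.

**Part (b).** At any point where $\rho=p_t$, direct substitution gives

$$r^4(\rho-p_r)=2(Q^2-mH),\qquad (mH)'=\frac{r^3\Delta H}{F^2}\,\Psi,\qquad \Psi=\frac{8\Delta}{r^2}-\frac Mr-\frac{4\epsilon^2}{\Delta}. \tag{18}$$

The second identity uses $(Mr-Q^2)^2=Q^2\Delta+\epsilon^2r^2$. Every term of $\Psi$ is increasing, and $\Psi$ runs from $-\infty$ to $8$. Thus $mH_1$ starts at $Q^2$, decreases, and then increases. It is unbounded, since it grows like $r^{4/3}$. This proves that $r_1$ exists and is unique, and that $\Psi(r_1)>0$.

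At $r_1$ we have $\rho=p_r=p_t$, so $H_D$ is $C^1$. It is positive and tends to zero. On $[r_+,r_1]$ we have $\rho=p_t$, $\rho\ge p_r$ and $w>0$. These imply the DEC and the SEC.

For $r\ge r_1$ we have $\rho=p_r$, and therefore

$$r^4(\rho-p_t)=\frac F\Delta\,(mH_D-Q^2),\qquad r^4(\rho+p_t)=\frac r\Delta\big[Q^2(r-M)-IH_D\big]. \tag{19}$$

Wherever the first expression vanishes, (18) gives $(mH_D)'>0$. Hence it stays nonnegative. For the second, put $H_c=Q^2(r-M)/I$. A direct calculation gives

$$\Big(\frac{\Delta^2H_c}{r^2}\Big)'-\frac{2Q^2\Delta}{r^3}=\frac{Q^2\Delta^2(I+2\epsilon^2r)}{r^2I^2}\ge0 .$$

Since $H_D$ obeys $\rho\ge p_r$ everywhere, (17) shows that $\Delta^2(H_c-H_D)/r^2$ is nondecreasing. It vanishes at $r_+$, so $H_D\le H_c$. Thus $\rho=p_r\ge|p_t|$ for $r\ge r_1$, which gives the DEC and the SEC.

Finally, let $H$ obey the DEC. By (14), $H(r_+)\le H_1(r_+)$. The inequality $\rho\ge p_t$ says that $H/H_1$ is nonincreasing, so $H\le H_1$. The inequality $\rho\ge p_r$ says that $\Delta^2(H-H_2)/r^2$ is nonincreasing, so $H\le H_2$ for $r\ge r_1$. ∎

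By convexity, rescaling these two deformations shows that every intermediate value occurs at every radius.

### 4.3 The general constraint

**Theorem 3.** *Let $j=0$ and $0<|Q|<M$. The constraint (1) has a nonzero admissible solution obeying the NEC if and only if one of the following holds:*

*(i) $b<0$ and $a\le b-1$;*

*(ii) $b>2$ and $a\ge b-1$, or $b=2$ and $a>1$;*

*(iii) $0<b<2$ and $\gamma>1$.*

*The same list applies to the WEC and to the SEC. For the DEC, the list consists of (i), together with (ii) and (iii) restricted to $a\ge b+1$.*

*For each condition, the solutions obeying it are $H=h\Phi(r)$ with $\Phi(r_+)=1$ and $0<h\le h_*$, for some finite $h_*>0$. In case (iii) they vanish for $r\ge r_c$.*

*Proof.* **Necessity for the NEC.** We apply Lemma 1 to the cases of Proposition 1. For $b<0$ or $b>2$, the decay estimate forces $n_\infty\ge2$. Together with the case $b=2$, this gives (i) and (ii).

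Let $0<b<2$. If $\gamma=1$, then $H$ changes sign, which is excluded. If $\gamma=0$, then (9) and the positivity of its denominator give

$$(1-a)k(r_c)=bQ^2<(2-b)k(r_c).$$

Hence $n_\infty<2$, which is also excluded. If $\gamma>1$, then $H(r_c)=0$, and monotonicity forces $H=0$ beyond $r_c$.

**Sufficiency.** In cases (i) and (ii), $N$ and $D$ have the same sign. In case (iii), $N(r_c)>0$ implies $N>0$ on $[r_+,r_c]$, because $N$ is positive if $a\ge1$ and decreasing if $a<1$. In all cases, therefore, $w\ge0$ for $h>0$.

Moreover, $r^2\Phi$ and $r^3\Phi'$ are bounded. Hence each of

$$r^4\rho,\qquad r^4(\rho+p_t),\qquad r^4(\rho-p_r),\qquad r^4(\rho+p_r+2p_t)$$

equals $Q^2$ or $2Q^2$ plus $h$ times a bounded function. All four are positive for small $h$, which proves the NEC, WEC and SEC. For each condition the allowed amplitudes form an interval $(0,h_*]$, by convexity and closedness, and $h_*$ is finite by Theorem 2(a).

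**The DEC.** The only remaining inequality is $\rho\ge p_t$. By (17) it reads $nF\ge2r^2$ wherever $H>0$, independently of $h$.

Let $b>0$. At the horizon $D=bF$, and $N-2br^2=2(a-b-1)k$. Hence $a\ge b+1$ is necessary. Conversely, if $a\ge b+1$, then $N\ge2br^2$ and $0<D\le bF$ wherever $H>0$, so $nF\ge2r^2$.

In case (i) we have $-N\ge2|b|r^2+4k$ and $-D=|b|r(r-M)+2\Delta$. The inequality then follows from $F\ge r(r-M)$ and $kF\ge r^2\Delta$. ∎

For the DEC, the inequalities $\rho+p_t\ge0$ and $\rho-p_r\ge0$ give the exact maximal amplitude:

$$\frac{2Q^2}{h_*}=\sup_{\Phi>0}\ \Phi\cdot\max\big\{r^2-2Q^2-\tfrac12Pn,\ \ 2k-\Delta n\big\}.$$

On the line $a=b+1$ with $b\ge1$ it takes a simple form. There $A=bC\ge0$, so the DEC holds as soon as $\mathcal E=Q^2-kH\ge0$. Since $D\le bk$, we have $n\ge2r^2/k$, and $kH$ decreases. Hence $h_*=Q^2/k(r_+)$, so the solutions (11) and (12) also attain the bound (14).

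The traceless model of [4], $(a,b)=(-1,-2)$, is admissible but lies outside (i). It violates the NEC for every nonzero amplitude.

## 5 Conclusions

The minimal geometric deformation decouples exactly on the Kerr–Newman background. It yields asymptotically flat black holes obeying the dominant energy condition precisely when the seed is charged and non-extremal. The largest allowed deformation is given by (14) and is realized by the exact solution (10). This solution shares the mass, angular momentum, horizon area and shadow of its seed, and its temperature covers the whole range (16).

In the static case we found the largest deformation at each radius, under both the null and the dominant condition. We also determined which linear equations of state give black holes obeying each energy condition. None of the three models of [4] does so with an asymptotically flat exterior, whereas (11) and (12) obey the dominant condition in their stated range of amplitudes.

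We have treated $\theta_{\mu\nu}$ as an effective source and have not derived it from a matter Lagrangian. The stability of these solutions remains open, as does the optimal bound at each radius when $j\ne0$.
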